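\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\rtt}{\mathbf{0}}
\newcommand{\Poiss}{\mathrm{Poiss}}

\begin{document}

\title{A short proof of the phase transition for the frog model\\ on non-amenable trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Michelen and Rosenberg proved that the frog model with i.i.d.\ $\Poiss(\lambda)$ sleeping frogs on a non-amenable tree of bounded degree is transient for small $\lambda$ and recurrent for large $\lambda$. We give a short proof of their theorem, with explicit thresholds. Recurrence comes from a first moment bound: a branch that the frogs fail to invade forces another such branch further from the root, and for large $\lambda$ the possible locations of these failures are governed by a subcritical branching process.
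\end{abstract}

\section{Introduction}

Let $T$ be an infinite tree with root $\rtt$. In the Poisson frog model on $T$, one frog is awake at $\rtt$ at time zero, and an independent $\Poiss(\lambda)$ number of frogs sleeps at each other vertex. Awake frogs follow independent simple random walks in discrete time, and a sleeping frog wakes when its vertex is first visited. The model is called \emph{recurrent} if the number of frogs that visit $\rtt$ is almost surely infinite, and \emph{transient} if this number is almost surely finite.

Hoffman, Johnson and Junge \cite{HJJ1,HJJ2} proved the first recurrence results on trees. In \cite{HJJ1} they showed that the model on the $d$-ary tree passes from transience to recurrence as $\lambda$ grows. Johnson and Junge \cite{JJ} found the order of the critical density and gave a streamlined proof of recurrence on the binary tree. These arguments bootstrap a recursive distributional relation, and so depend on self-similarity. Michelen and Rosenberg removed the need for it, treating Galton--Watson trees in \cite{MRgw} and non-amenable trees of bounded degree in \cite{MR}. The purpose of this note is to simplify the proof of the latter result.

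\subsection{Results}

An infinite tree of bounded degree is \emph{non-amenable} if $\inf_S |\partial S|/|S|>0$, where $S$ ranges over the finite non-empty sets of vertices and $\partial S$ is the set of edges with exactly one endpoint in $S$.

\begin{theorem}[{Michelen and Rosenberg \cite[Theorem 1.1]{MR}}]\label{th:main}
Let $T$ be a non-amenable rooted tree of bounded degree. There are constants $0<\lambda_1\le\lambda_2<\infty$ such that the Poisson frog model on $T$ is transient whenever $\lambda<\lambda_1$ and recurrent whenever $\lambda>\lambda_2$.
\end{theorem}

The difficulty lies in recurrence. The proof in \cite{MR} reduces to a weighted tree of minimum degree three, passes to a truncated model of loop-erased walks, compares harmonic measure with return probabilities, and then bootstraps activation probabilities over larger and larger scales. We work with the original tree and the original walks, and replace the bootstrap by one union bound. We never condition on a vertex being visited. Apart from Poisson thinning and elementary properties of Markov chains, the only result we quote is the textbook bound \eqref{eq:heat} for a single random walk.

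Two ideas come from earlier work. The first is to reach an unvisited vertex using frogs that come out of the subtree of a visited sibling \cite{HJJ1,HJJ2,MR}. The second is that, by reversibility, every level of that subtree supplies such frogs at a rate bounded below; our Lemma \ref{lem:level} plays the role of Lemma A.1 and Claim 3 of \cite{MR}. What is new, as far as we know, is the independent family of random sets in Section \ref{sec:chains} and its use in Section \ref{sec:proof}. Our proof of transience is the usual comparison with branching random walk \cite{HJJ1,MR}, written as a direct count so that the criterion of Gantert and M\"uller \cite{GM} is not needed.

\subsection{Sketch of Recurrence Proof}

Say that a vertex is \emph{invaded} if infinitely many of its descendants are visited.

\begin{enumerate}
\item Let $w$ and $y$ be siblings with infinitely many descendants. Among the frogs that start below $w$ and, if woken, would end up below $y$, take the one closest to $w$. For large $\lambda$, its expected distance from $w$ is small (Lemma \ref{lem:level}).

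\item If $w$ is invaded and $y$ is not, then this frog never wakes. So on the path from $w$ to its starting point there is another vertex with one child invaded and another not. We can now repeat.

\item Different pairs $(w,y)$ use disjoint sets of frogs, so these short paths are independent and cannot be chained together forever (Lemma \ref{lem:chains}). Hence every infinite branch is invaded, which gives recurrence.
\end{enumerate}

\subsection{Random Walk on Non-Amenable Trees}

Throughout, $T$ is infinite and has degrees at most $\Delta$. We write $T(v)$ for the subtree consisting of $v$ and its descendants. The \emph{backbone} $B$ is the set of $v$ for which $T(v)$ is infinite, and $B_n(v)$ is the set of vertices of $B\cap T(v)$ at distance $n$ from $v$. Only finitely many vertices of $T(v)$ lie outside $\bigcup_{z\in B_n(v)}T(z)$. Therefore
\begin{equation}\label{eq:cut}
\text{a walk from $v$ that visits infinitely many vertices of $T(v)$ meets $B_n(v)$ for every $n\ge0$.}
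\end{equation}

Let $\Prob_u$ be the law of simple random walk from $u$, let $p_n(u,v)$ be its transition probabilities, and let $G(u,v)=\sum_{n\ge0}p_n(u,v)$. Reversibility gives
\begin{equation}\label{eq:rev}
\frac{G(u,v)}{\deg v}=\frac{G(v,u)}{\deg u}.
\end{equation}
Non-amenability enters through Cheeger's inequality \cite[Proposition 6.6 and Theorem 6.7]{LP}, in the following form: if $T$ is non-amenable and of bounded degree, then its spectral radius $\rho$ lies in $(0,1)$, and
\begin{equation}\label{eq:heat}
p_n(u,v)\le\sqrt{\deg v/\deg u}\;\rho^{\,n}\qquad\text{for all $u,v$ and $n$.}
\end{equation}
For recurrence we need just one consequence of this. Define
$$\kappa(v)=\Prob_v\big(\text{the walk never leaves }T(v)\big),\qquad \kappa=\inf_{v\in B}\kappa(v).$$

\begin{lemma}\label{lem:kappa}
If $T$ is non-amenable and of bounded degree, then $\kappa>0$.
\end{lemma}

\begin{proof}
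Fix $\ell\ge1$ with $\sqrt{\Delta}\,\rho^\ell/(1-\rho)\le 1/2$. Given $v\in B$, choose $u\in T(v)$ at distance $\ell$ from $v$. The walk from $v$ goes straight to $u$ with probability at least $\Delta^{-\ell}$. By \eqref{eq:heat}, it then returns to $v$ with probability at most $\sum_{n\ge\ell}p_n(u,v)\le1/2$. Thus $\kappa(v)\ge\Delta^{-\ell}/2$.
\end{proof}

\section{Recurrence}

The recurrence half of Theorem \ref{th:main} follows from Lemma \ref{lem:kappa} and the next statement.

\begin{theorem}\label{th:rec}
Let $T$ be an infinite rooted tree with degrees at most $\Delta$ and with $\kappa>0$. If
$$\lambda>(\Delta/\kappa)^2\log(1+\Delta^2),$$
then almost surely every vertex of $B$ is visited and infinitely many frogs visit the root.
\end{theorem}

We keep these hypotheses for the rest of the section and put $c=(\kappa/\Delta)^2$. Since $\kappa>0$, simple random walk on $T$ is transient. Here and in Section \ref{sec:transience}, each frog is assigned its entire walk in advance, and follows it from the moment it wakes. Thus the walk of a frog is defined even if that frog sleeps forever.

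\subsection{Crossing a fork}

A \emph{fork at $x$} is an ordered pair $(w,y)$ of distinct children of $x$, both in $B$. A walk \emph{settles in} $T(y)$ if it stays in $T(y)$ from some time on.

\begin{lemma}\label{lem:level}
For every fork $(w,y)$ and every $n\ge0$,
$$\sum_{z\in B_n(w)}\Prob_z\big(\text{the walk settles in }T(y)\big)\ge c.$$
\end{lemma}

\begin{proof}
Let $x$ be the parent of $w$ and $y$, and let $z\in T(w)$. Decomposing according to the time of the last visit to $x$ and using \eqref{eq:rev}, we get
$$\Prob_z\big(\text{the walk settles in }T(y)\big)=\frac{G(z,x)}{\deg x}\,\kappa(y)=\frac{G(x,z)}{\deg z}\,\kappa(y)\ge\frac{\kappa}{\Delta}\,G(x,z).$$
With probability at least $\kappa/\Delta$, the walk from $x$ steps to $w$ and never leaves $T(w)$. By transience and \eqref{eq:cut}, it then meets $B_n(w)$. Hence $\sum_{z\in B_n(w)}G(x,z)\ge\kappa/\Delta$.
\end{proof}

\subsection{A subcritical family of paths}\label{sec:chains}

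For a fork $(w,y)$, a \emph{$(w,y)$-frog} is a frog that starts in $B\cap T(w)$ and whose assigned walk settles in $T(y)$. No frog belongs to two forks. Indeed, for a given starting point $z$, the vertex $y$ determines $w$, and the possible subtrees $T(y)$ are pairwise disjoint because they hang off the path from $\rtt$ to $z$. By Poisson thinning, the numbers of $(w,y)$-frogs starting at $z$ are therefore independent over all forks $(w,y)$ and all $z\in B\cap T(w)$, and are Poisson with means $\lambda\Prob_z(\text{the walk settles in }T(y))$.

By Lemma \ref{lem:level}, the probability that no $(w,y)$-frog starts in $B_0(w)\cup\dots\cup B_{n-1}(w)$ is at most $e^{-c\lambda n}$. In particular, $(w,y)$-frogs exist almost surely. Let $Z(w,y)$ be the closest vertex to $w$ at which one starts, with ties broken by a fixed ordering of the vertices. Let $I(w,y)$ be the set of vertices on the path from $w$ to $Z(w,y)$, \emph{excluding} $Z(w,y)$. This set is empty if $Z(w,y)=w$, and
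$$\E|I(w,y)|=\sum_{n\ge1}\Prob\big(\mathrm{dist}(w,Z(w,y))\ge n\big)\le\sum_{n\ge1}e^{-c\lambda n}=\frac{1}{e^{c\lambda}-1}.$$
Finally, let $K(x)$ be the union of the sets $I(w,y)$ over the forks at $x$, of which there are at most $\Delta^2$. The sets $K(x)$ are independent, $K(x)$ consists of strict descendants of $x$, and our assumption on $\lambda$ gives
\begin{equation}\label{eq:mean}
\E|K(x)|\le m:=\frac{\Delta^2}{e^{c\lambda}-1}<1.
\end{equation}
A \emph{chain} is a sequence of vertices $x_0,x_1,\dots$ with $x_{i+1}\in K(x_i)$ for each $i$.

\begin{lemma}\label{lem:chains}
Almost surely there is no infinite chain.
\end{lemma}

\begin{proof}
Fix $x_0$. The vertices of a chain have strictly increasing depths, so they are distinct. By independence and \eqref{eq:mean}, the expected number of chains $x_0,\dots,x_n$ is
$$\sum_{x_1,\dots,x_n}\ \prod_{i=0}^{n-1}\Prob\big(x_{i+1}\in K(x_i)\big)\le m^n.$$
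This tends to $0$, and there are only countably many choices of $x_0$.
\end{proof}

\subsection{Proof of recurrence}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:rec}]
Almost surely, every assigned walk has infinite range, every $Z(w,y)$ exists, and there is no infinite chain. We work on this event.

Let $A\subseteq B$ be the set of invaded vertices, that is, those $v$ for which infinitely many vertices of $T(v)$ are visited by awake frogs. The initial frog ensures that $\rtt\in A$. Every vertex of $A$ is itself visited, since the visited set is connected and contains $\rtt$. Every vertex of $A$ has a child in $A$, since degrees are finite. Call $x$ \emph{defective} if $x\in A$ and $x$ has a child in $B\setminus A$.

\medskip
\noindent{\bf Claim:} If $x$ is defective, then $K(x)$ contains a defective vertex.

\medskip
\noindent{\sc Proof of Claim:} Choose children $w\in A$ and $y\in B\setminus A$ of $x$. Then $(w,y)$ is a fork at $x$; write $Z=Z(w,y)$. If $Z$ were in $A$, it would be visited, and a $(w,y)$-frog would wake. That frog would visit infinitely many vertices of $T(y)$, contradicting $y\notin A$. So the path from $w$ down to $Z$, which lies in $B$, starts in $A$ and ends outside $A$. Its last vertex in $A$ is defective and belongs to $I(w,y)\subseteq K(x)$. \hfill$\blacksquare$

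\medskip
By the claim, any defective vertex would start an infinite chain, so there are none. As $\rtt\in A$, induction on depth gives $A=B$. Hence every frog that starts in $B$ wakes.

It remains to count those whose walks hit the root. Since $\Prob_z(\text{the walk hits }\rtt)=G(z,\rtt)/G(\rtt,\rtt)$, the number of such frogs starting in $B\setminus\{\rtt\}$ is Poisson with mean
$$\lambda\sum_{z\in B\setminus\{\rtt\}}\frac{G(z,\rtt)}{G(\rtt,\rtt)}\ \ge\ \frac{\lambda}{\Delta\, G(\rtt,\rtt)}\sum_{n\ge1}\ \sum_{z\in B_n(\rtt)}G(\rtt,z)=\infty.$$
Here the inequality comes from \eqref{eq:rev}, and each inner sum is at least $1$ by transience and \eqref{eq:cut}. So almost surely infinitely many frogs visit the root.
\end{proof}

\section{Transience}\label{sec:transience}

\begin{theorem}\label{th:trans}
Let $T$ be a non-amenable rooted tree of bounded degree. If $\lambda<1/\rho-1$, then the frog model on $T$ is transient.
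\end{theorem}

\begin{proof}
Call a sequence of frogs $f_0,\dots,f_k$ a \emph{relay} if their starting points $v_0=\rtt,v_1,\dots,v_k$ are distinct and, for $0\le i\le k$, the walk assigned to $f_i$ visits $v_{i+1}$ at a positive time, where $v_{k+1}=\rtt$. By tracing back which frog woke which, we see that every awake frog that steps onto the root is the last member of a relay.

The walk from $u$ visits $v$ at a positive time with probability at most $\sum_{n\ge1}p_n(u,v)$, and frogs at distinct vertices are independent. By the Chapman--Kolmogorov equations and \eqref{eq:heat}, the expected number of relays $f_0,\dots,f_k$ is therefore at most
$$\lambda^k\sum_{v_1,\dots,v_k}\ \prod_{i=0}^{k}\ \sum_{n\ge1}p_n(v_i,v_{i+1})=\lambda^k\sum_{n_0,\dots,n_k\ge1}p_{n_0+\dots+n_k}(\rtt,\rtt)\le\lambda^k\Big(\frac{\rho}{1-\rho}\Big)^{k+1}.$$
This is summable over $k\ge0$, so almost surely there are finitely many relays.
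\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\lambda_1=1/\rho-1>0$ and $\lambda_2=(\Delta/\kappa)^2\log(1+\Delta^2)$, which is finite by Lemma \ref{lem:kappa}, and apply Theorems \ref{th:trans} and \ref{th:rec}. No value of $\lambda$ gives both transience and recurrence, so $\lambda_1\le\lambda_2$.
\end{proof}

\section{Examples and open questions}

\subsection{Examples}

Theorem 2.1 of \cite{MR} gives a recurrent phase on a wider class of trees: those of bounded degree for which, for some $M$, no path in $B$ has more than $M$ consecutive vertices of degree $2$ in $B$. Theorem \ref{th:rec} covers this class as well. For $v\in B\setminus\{\rtt\}$, the number $\kappa(v)$ is the effective conductance from the parent of $v$ to infinity through $T(v)$. That network contains a path followed by a subdivided binary tree, with all segments of length at most $M+1$. Its resistance is thus at most $(M+1)(1+\frac12+\frac14+\cdots)$, so $\kappa\ge1/(2M+2)$. The model is therefore recurrent for
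$$\lambda>4(M+1)^2\Delta^2\log(1+\Delta^2).$$

The threshold in Theorem \ref{th:rec} is not sharp. On the $d$-ary tree we have $\kappa=1-1/d$, so it is of order $d^2\log d$, whereas the critical density is of order $d$ \cite{JJ}.

\subsection{Further questions}

Recurrence on general non-amenable graphs is the subject of a conjecture of Hermon \cite{Hermon} and of a question in \cite{MR}. Our argument does not address it, since forks rely on the tree structure. Even for trees, the argument leaves the following open.

\begin{question}
Can the hypothesis $\kappa>0$ be dropped, so that the model is recurrent on every infinite tree of maximum degree $\Delta$ once $\lambda$ exceeds a constant depending only on $\Delta$?
\end{question}

\begin{thebibliography}{9}

\bibitem{GM}
N.~Gantert and S.~M\"uller.
The critical branching Markov chain is transient.
\emph{Markov Process. Related Fields}, 12:805--814, 2006.

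\bibitem{Hermon}
J.~Hermon.
Frogs on trees?
\emph{Electron. J. Probab.}, 23, no.~17, 2018.

\bibitem{HJJ1}
C.~Hoffman, T.~Johnson, and M.~Junge.
From transience to recurrence with Poisson tree frogs.
\emph{Ann. Appl. Probab.}, 26(3):1620--1635, 2016.

\bibitem{HJJ2}
C.~Hoffman, T.~Johnson, and M.~Junge.
Recurrence and transience for the frog model on trees.
\emph{Ann. Probab.}, 45(5):2826--2854, 2017.

\bibitem{JJ}
T.~Johnson and M.~Junge.
The critical density for the frog model is the degree of the tree.
\emph{Electron. Commun. Probab.}, 21, no.~82, 2016.

\bibitem{LP}
R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem{MRgw}
M.~Michelen and J.~Rosenberg.
The frog model on Galton--Watson trees.
arXiv:1910.02367, 2019.

\bibitem{MR}
M.~Michelen and J.~Rosenberg.
The frog model on non-amenable trees.
\emph{Electron. J. Probab.}, 25, no.~49, 2020. Numbering follows arXiv:1910.05133.

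\end{thebibliography}

\end{document}
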